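# A short proof of Derdzinski's theorem on the zeros of conformal vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski proved that the zero set of a conformal vector field, on a pseudo-Riemannian manifold of any signature and dimension at least three, is totally umbilical apart from quadric singularities. We give a short, self-contained proof of the full theorem. It rests on an exact formula: in geodesic normal coordinates centred at a zero, every conformal field has the form $Bw+2\langle u,w\rangle w-\langle w,w\rangle u$ familiar from flat space, except that the vector $u$ depends smoothly on $w$.

## 1. Introduction

Let $(M,g)$ be a pseudo-Riemannian manifold of dimension $n\ge3$, and write $g=\langle\cdot,\cdot\rangle$. All objects are $C^\infty$. Let $v$ be a conformal vector field:
$$\mathcal L_vg=\phi g,\qquad \phi=\tfrac2n\operatorname{div}v .$$
Let $Z$ be its zero set. For $z\in Z$ put
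$$B=\nabla v_z\in\operatorname{End}(T_zM),\qquad H=\ker B\cap\ker d\phi_z,\qquad C=\{w\in T_zM:\langle w,w\rangle=0\}.$$
The operator $B$ is the linearization of $v$ at $z$, so it does not depend on the metric. It satisfies
$$B+B^*=\phi(z)\,\mathrm{Id}.\tag{1}$$
Call $z$ *inessential* if $\phi(z)=0$ and $\nabla\phi_z\in\operatorname{im}B$, and *essential* otherwise.

A point of $Z$ is *regular* if $Z$ is a submanifold near it, and *singular* otherwise. The second fundamental form $\mathrm{II}$ of a submanifold $K$ takes values in the quotient bundle $TM|_K/TK$. We call $K$ *totally umbilical* if $\mathrm{II}=g|_K\otimes\eta$ for a smooth section $\eta$ of this bundle, *totally geodesic* if $\mathrm{II}=0$, and *null* if $g|_K=0$.

**Theorem** (Derdzinski [D1]). *For every $z\in Z$ there are a metric $g'$ conformal to $g$ near $z$, and a star-shaped open neighbourhood $U$ of $0$ in $T_zM$, such that the exponential map $\exp'_z$ of $g'$ maps $U$ diffeomorphically onto a neighbourhood $U'$ of $z$ and*
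$$Z\cap U'=\exp'_z(E\cap U).$$
*Here:*

* *(a) if $z$ is inessential, then $E=\ker B$;*
* *(b) if $z$ is essential, then $E=C\cap H$, and one may take $g'=g$ and any sufficiently small star-shaped $U$.*

*The singular set $\Delta$ of $Z\cap U'$ is $\exp'_z(H\cap H^\perp\cap U)$ in case (b) if $g|_H$ is not semidefinite, and is empty otherwise. The components of $(Z\cap U')\setminus\Delta$ are totally umbilical submanifolds of $(M,g)$. Their codimensions are even, unless $\Delta=\emptyset$ and $Z\cap U'$ is a null totally geodesic submanifold of $(M,g)$. Finally, $\operatorname{div}v$ is constant on each component of $Z$.*

This statement comprises Theorems A and C of the arXiv version of [D1].

### Previous work

In Riemannian signature the result is due to Kobayashi [K] for Killing fields, to Blair [Bl] for conformal fields on compact manifolds, and to Belgun, Moroianu and Ornea [BMO] in general. Beig [Be] and Capocci [Ca] showed that near an inessential zero $v$ is a Killing field of a conformally related metric.

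Local conjugacy to a conformal field of the flat model was proved by Frances [F] for Riemannian metrics, and by Frances and Melnick [FM] for real-analytic Lorentzian metrics. For $B=0$, Čap and Melnick [CM] recover the inclusion $\exp_z(C\cap H\cap U)\subset Z$ using the Cartan connection.

For smooth metrics of arbitrary signature, the only proof of the Theorem that I know is the original one, on which the sequel [D2] also relies. Its difficult part is the opposite inclusion in (b). That part uses an auxiliary submanifold containing the zeros, the Morse–Bott lemma, a comparison lemma for quadrics, a blow-up analysis of limits of secants of $Z$, and constancy results for the rank and the characteristic polynomial of $\nabla v$.

### What is new

The new ingredient is the exact formula of Proposition 1, obtained by differentiating one identity for the squared geodesic distance. It replaces all the tools just listed. With it, the elementary computation that Derdzinski makes for flat space [D1, §10] works on every manifold. Curvature enters the proof of (b) only through one scalar linear ODE, which is a special case of equations in [D1, §12].

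We assume only the textbook facts in §2. In particular we do not assume the Beig–Capocci theorem, which [D1] quotes. We prove it in §5 by a known method.

## 2. Two standard facts

**Convex neighbourhoods and the Gauss lemma** [O, Ch. 5]. Every point has a neighbourhood $W$ that is a normal neighbourhood of each of its points. Any $y,x\in W$ are joined in $W$ by a unique geodesic $\gamma=\gamma_{yx}:[0,1]\to W$, which depends smoothly on $(y,x)$. The function $\sigma(y,x)=\langle\dot\gamma,\dot\gamma\rangle$, which is twice Synge's world function, has gradients
$$\operatorname{grad}_y\sigma=-2\dot\gamma(0)=-2\exp_y^{-1}x,\qquad \operatorname{grad}_x\sigma=2\dot\gamma(1).\tag{2}$$

**Conformal changes** [Bs, 1.159]. For 1-forms $a,b$ put
$$S_a(X,Y)=a(X)Y+a(Y)X-\langle X,Y\rangle a^\sharp,$$
$$a*b=b\circ S_a=a\otimes b+b\otimes a-\langle a,b\rangle g.$$
Both expressions depend only on the conformal class of $g$. Let $P=\frac1{n-2}\big(\mathrm{Ric}-\frac{\mathrm{scal}}{2(n-1)}g\big)$ be the Schouten tensor. If $\hat g=e^{2\omega}g$ and $a=d\omega$, then
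$$\hat\nabla=\nabla+S_a,\qquad \hat P=P-\nabla a+\tfrac12\,a*a,\qquad \hat\phi=\phi+2a(v).\tag{3}$$
The last formula is just the Leibniz rule for $\mathcal L_v\hat g$.

The local flow $F_s$ of $v$ satisfies
$$F_s^*g=e^{2\omega_s}g,\qquad \omega_s=\tfrac12\int_0^s\phi\circ F_r\,dr.\tag{4}$$
The Schouten tensor of $F_s^*g$ is $F_s^*P$. Applying (3) to (4) and differentiating at $s=0$ therefore gives
$$\nabla d\phi=-2\,\mathcal L_vP.\tag{5}$$

## 3. A conformal field in normal coordinates

Fix $z\in Z$ and a convex neighbourhood $W=\exp_z(D)$, where $D\subset T_zM$ is the star-shaped domain of normal coordinates. Let $V:D\to T_zM$ be the field $v$ in these coordinates, so that $d(\exp_z)_wV(w)=v(\exp_zw)$.

**Proposition 1.** *There is a smooth map $u:D\to T_zM$ with $u(0)=\frac14\nabla\phi_z$ such that, for all $w\in D$,*
$$V(w)=Bw+2\langle u(w),w\rangle\,w-\langle w,w\rangle\,u(w),\tag{6}$$
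$$2\langle u(w),w\rangle=\int_0^1\phi(\exp_ztw)\,dt-\phi(z).\tag{7}$$
*If $v$ is a Killing field, then $u=0$.*

*Proof.* Define a smooth function on $W\times W$ by
$$f(y,x)=\int_0^1\phi(\gamma_{yx}(t))\,dt.$$
Along a geodesic, the conformal equation gives $2\frac{d}{dt}\langle v,\dot\gamma\rangle=\phi\,\langle\dot\gamma,\dot\gamma\rangle$. Integrating along $\gamma_{yx}$ and using (2), we get
$$d_x\sigma(v_x)-2\langle v_y,\exp_y^{-1}x\rangle=f\sigma.\tag{8}$$

Fix $x=\exp_zw$, abbreviate $f_0=f(z,x)$, and define
$$u(w)=\tfrac12\operatorname{grad}_yf(y,x)\big|_{y=z}.$$
Differentiate the three terms of (8) with respect to $y$, at $y=z$, in a direction $e\in T_zM$.

* In the first term the derivatives in $x$ and $y$ commute. Since $d_y\sigma(e)=-2\langle e,\exp_z^{-1}x\rangle$, the result is $-2\langle e,V(w)\rangle$.
* The second term gives $-2\langle Be,w\rangle$, because $v_z=0$.
* The right side gives $2\langle w,w\rangle\langle e,u(w)\rangle-2f_0\langle e,w\rangle$.

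As $e$ is arbitrary, $V(w)=-B^*w+f_0w-\langle w,w\rangle u(w)$. By (1), this reads
$$V(w)=Bw+(f_0-\phi(z))\,w-\langle w,w\rangle\,u(w).\tag{9}$$

Since $\sigma(z,\exp_zw)=\langle w,w\rangle$, identity (8) at $y=z$ says that $2\langle V(w),w\rangle=f_0\langle w,w\rangle$. Substituting (9) and using $2\langle Bw,w\rangle=\phi(z)\langle w,w\rangle$ gives
$$\langle w,w\rangle\,\big(f_0-\phi(z)-2\langle u(w),w\rangle\big)=0.$$
Non-null vectors are dense, so (7) holds, and (9) becomes (6).

Finally, $f(\exp_z se,z)=\int_0^1\phi(\exp_ztse)\,dt$ has derivative $\frac12d\phi_z(e)$ at $s=0$. Hence $u(0)=\frac14\nabla\phi_z$. If $\phi\equiv0$, then $f=0$ and so $u=0$. ∎

## 4. Essential zeros

We keep the notation of §3.

**Lemma 2.** *For all sufficiently small $w\in C\cap\ker B$, we have $\langle u(w),w\rangle=0$ if and only if $d\phi_z(w)=0$. In that case $\phi(\exp_zw)=\phi(z)$.*

*Proof.* Put
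$$\gamma(t)=\exp_ztw,\qquad p(t)=P(\dot\gamma,\dot\gamma),\qquad h(t)=\int_0^t\big(\phi(\gamma(s))-\phi(z)\big)\,ds.$$
By (7), $h(1)=2\langle u(w),w\rangle$. By (6) and (7) applied to $tw$, we have $V(tw)=h(t)w$. That is, $v=h\dot\gamma$ along $\gamma$. Therefore
$$(\mathcal L_vP)(\dot\gamma,\dot\gamma)=(\nabla_vP)(\dot\gamma,\dot\gamma)+2P(\nabla_{\dot\gamma}v,\dot\gamma)=hp'+2h'p.$$
Since $(\nabla d\phi)(\dot\gamma,\dot\gamma)=h'''$, equation (5) gives
$$h'''+4ph'+2p'h=0,\qquad h(0)=h'(0)=0,\quad h''(0)=d\phi_z(w).$$
So $h=d\phi_z(w)\,k_w$, where $k_w$ solves the same linear equation with initial data $(0,0,1)$. The coefficients $p,p'$ depend continuously on $(w,t)$ and vanish for $w=0$. Hence $k_w(1)\to\frac12$ as $w\to0$, and the equivalence follows from
$$2\langle u(w),w\rangle=k_w(1)\,d\phi_z(w).$$
If $d\phi_z(w)=0$, then $h\equiv0$, so $\phi(\exp_zw)-\phi(z)=h'(1)=0$. ∎

**Proposition 3.** *Let $z$ be essential. For all sufficiently small $w$, we have $V(w)=0$ if and only if $w\in C\cap H$. In that case $\phi(\exp_zw)=\phi(z)$.*

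*Proof.* If $w\in C\cap H$ is small, then Lemma 2 and (6) give $V(w)=0$ and $\phi(\exp_zw)=\phi(z)$.

Conversely, let $w\neq0$ be small with $V(w)=0$, and write $u=u(w)$. Taking the inner product of (6) with $w$ gives
$$\langle w,w\rangle\,\big(\phi(z)+2\langle u,w\rangle\big)=0.$$
Suppose that $\langle w,w\rangle\ne0$, so that $2\langle u,w\rangle=-\phi(z)$. If $\phi(z)\ne0$, this is impossible for small $w$. If $\phi(z)=0$, then (6) reads $Bw=\langle w,w\rangle u$, so $u(w)\in\operatorname{im}B$. This too is impossible for small $w$, because $\operatorname{im}B$ is closed and does not contain $u(0)=\frac14\nabla\phi_z$.

Thus $w\in C$, and (6) reads
$$Bw=-2\langle u,w\rangle\,w.$$
For small $w$, the number $|2\langle u,w\rangle|$ is less than the modulus of every nonzero eigenvalue of $B$. Hence $\langle u,w\rangle=0$ and $Bw=0$. Lemma 2 now gives $d\phi_z(w)=0$. ∎

## 5. Inessential zeros

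**Proposition 4** (Beig [Be], Capocci [Ca]). *Near an inessential zero $z$, the field $v$ is a Killing field of a metric $g'$ conformal to $g$.*

We linearize $v$ by means of conformal geodesics, as in [F], but use the equations of Friedrich and Schmidt [FS] in place of the Cartan connection.

*Proof.* Write $\nabla\phi_z=Be$. Since $B$ is skew-adjoint, $d\phi_z=-\langle e,B\,\cdot\,\rangle$. By (3), a conformal change preserves $\phi(z)$ and replaces $d\phi_z$ by $d\phi_z+2\,d\omega_z\circ B$. Choosing $d\omega_z=\frac12\langle e,\cdot\rangle$, we may assume that $\phi(z)=0$ and $d\phi_z=0$. As $F_r(z)=z$, formula (4) then gives $(d\omega_s)_z=0$.

Consider the following system for a curve $c$ and a 1-form $b$ along it:
$$\nabla_{\dot c}\dot c=-S_b(\dot c,\dot c),\qquad \nabla_{\dot c}b=\big(P+\tfrac12\,b*b\big)(\dot c,\cdot).\tag{10}$$
If $(c,b)$ solves (10) for $g$, then $(c,b-a)$ solves it for $\hat g=e^{2\omega}g$, where $a=d\omega$. The first equation is immediate from (3). For the second, (3) gives
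$$\hat\nabla_{\dot c}(b-a)=\big(P+\tfrac12b*b-\nabla a-a*(b-a)\big)(\dot c,\cdot)=\big(\hat P+\tfrac12(b-a)*(b-a)\big)(\dot c,\cdot).$$

For small $w\in T_zM$, let $(c_w,b_w)$ be the solution on $[0,1]$ with initial data $(c,\dot c,b)=(z,w,0)$. Put $\Psi(w)=c_w(1)$. The system is invariant under $t\mapsto\lambda t$, so $\Psi(tw)=c_w(t)$. Hence $d\Psi_0=\mathrm{Id}$, and $\Psi$ defines coordinates near $z$.

For small $s$ and $w$, the pair $(c_w,b_w-d\omega_s)$ solves (10) for $F_s^*g$, and its initial data are still $(z,w,0)$. The map $F_s$ is an isometry from $F_s^*g$ to $g$, with differential $e^{sB}$ at $z$. It therefore carries this pair to the solution for $g$ with initial data $(z,e^{sB}w,0)$. Thus
$$F_s(\Psi(w))=\Psi(e^{sB}w),$$
so in these coordinates $v$ is the linear field $w\mapsto Bw$.

In the same coordinates set $g'=|\det(g_{ij})|^{-1/n}g$. Then $|\det(g'_{ij})|=1$, so $\operatorname{div}_{g'}v=\operatorname{tr}B=0$. A conformal field with zero divergence is a Killing field. ∎

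## 6. Proof of the Theorem

There are three types of zero $z$:

1. inessential;
2. essential, with $g|_H$ semidefinite;
3. essential, with $g|_H$ not semidefinite.

**Local models and divergence.** In type 1, take $g'=e^{2\omega}g$ from Proposition 4. Proposition 1 for $g'$ gives $V(w)=Bw$, which proves (a). By (3), $\phi=-2\,d\omega(v)$, which vanishes on $Z\cap U'$.

In types 2 and 3, Proposition 3 gives (b), and shows that $\phi=\phi(z)$ on $Z\cap U'$. So $\operatorname{div}v$ is locally constant on $Z$, and hence constant on its components.

**Singular points and codimensions.** In type 1, $E=\ker B$ is a subspace. Its codimension is the rank of the skew form $\langle B\,\cdot,\cdot\rangle$, which is even.

In type 2, the Cauchy–Schwarz inequality shows that $E=H\cap H^\perp$, a null subspace. Thus $\Delta=\emptyset$ in types 1 and 2.

In type 3, $H$ contains orthogonal vectors $e_\pm$ with $\langle e_\pm,e_\pm\rangle=\pm1$. The vectors $e_+\pm e_-$ lie in $E$ but their sum does not, so $E$ is not a subspace. A closed cone that is a submanifold near $0$ equals its tangent space at $0$. Hence $E$ is singular at $0$. It is invariant under translations by $H\cap H^\perp$, so it is singular at every point of $H\cap H^\perp$. At any other $w\in E$ the differential $2\langle w,\cdot\rangle|_H$ is nonzero, so $E$ is a hypersurface of $H$ near $w$. This gives the stated $\Delta$.

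To find the codimension in type 3, note that $\phi(z)=2\langle Be_+,e_+\rangle=0$. So $B$ is skew-adjoint, has even rank, and satisfies $\operatorname{im}B=(\ker B)^\perp$. Since $z$ is essential, $d\phi_z$ does not vanish identically on $\ker B$. Thus $H$ is a hyperplane in $\ker B$, and $(Z\cap U')\setminus\Delta$ has the even codimension $\operatorname{rank}B+2$.

**Umbilicity.** Zeros of type 3 are singular, so every regular point of $Z$ has type 1 or 2. Observe that if a submanifold coincides near $x$ with the image under $\exp_x$ of a subspace, then $\mathrm{II}_x=0$. Indeed, it contains a geodesic through $x$ in each tangent direction.

Let $z$ have type 1. Proposition 1 for $g'=e^{2\omega}g$ applies at every point of $Z\cap U'$. By the observation, $Z\cap U'$ is totally geodesic for $g'$. By (3), its second fundamental form for $g$ is
$$\mathrm{II}(X,Y)=\langle X,Y\rangle\,\nabla\omega\mod TZ.\tag{11}$$
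At a zero $x$ of type 2, the observation gives $\mathrm{II}_x=0$. Hence at every regular point of $Z$, for tangent vectors $X,Y$,
$$\langle X,Y\rangle=0\quad\Longrightarrow\quad\mathrm{II}(X,Y)=0.\tag{12}$$

Now let $z$ have type 2, put $K=Z\cap U'$, and let $\gamma(t)=\exp_ztw$ with $w\in E\cap U$. The function $\sigma(z,\cdot)$ vanishes on $K$, and by (2) its gradient at $\gamma(t)$ is $2t\dot\gamma(t)$. So $\dot\gamma$ is orthogonal to $TK$, and (12) gives $\mathrm{II}(\dot\gamma,\cdot)=0$. This means that $TK$ is parallel along $\gamma$. Since $T_zK=E$ is null, so is $T_{\gamma(1)}K$. Hence $K$ is null, and by (12) it is totally geodesic. This is the exception allowed in the codimension statement.

Near every regular point we now have $\mathrm{II}=g|_Z\otimes\eta$ with $\eta$ smooth: by (11) in type 1, and with $\eta=0$ in type 2. A partition of unity combines these local sections. So every component of $(Z\cap U')\setminus\Delta$ is totally umbilical, whatever the type of $z$. ∎
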